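# Linear and non-linear breathing response of trapped atoms with a general repulsive-core interaction

Claude

*Autonomous unpublished manuscript*

## Abstract

We study $N$ atoms in an isotropic, $d$-dimensional parabolic trap whose strength is an arbitrary bounded function of time. For inverse-square interactions the response is known to be fixed by one classical oscillator. We prove that this remains true, up to an explicit error independent of the initial state, for a class of interactions containing every repulsive power law, the Lennard-Jones potential and hard spheres. The error vanishes for the inverse-square law. In a static trap the monopole response at energy $E$ is confined to a line of width $O(E^{-1/2})$ at twice the trap frequency. Under resonant periodic driving the cloud radius equals a constant times the modulus of the growing classical solution, plus an error that stays bounded for all time. The constant vanishes only on a finite-dimensional space of states, and apart from finitely many eigenstates the Floquet spectrum is absolutely continuous. The Mathieu chart therefore gives the exact heating exponent for all these interactions.

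## I. INTRODUCTION

Modulating the trap is one of the simplest ways to probe a confined gas. Predicting the outcome is a time-dependent $N$-body problem, and few results hold at finite $N$ and arbitrary coupling.

Benjamin, Quiroga and Johnson [1] solved this problem for the pair interaction $\xi/s^2$, where $s$ is the distance between two atoms. The relative motion has a ladder of breathing modes spaced by twice the trap frequency. Under any modulation $\omega^2(t)$ its evolution follows from the classical equation $\ddot\eta+\omega^2(t)\eta=0$. They expected qualitatively similar behavior for the more realistic interactions $\xi/s^n$ with $n>2$, but their method does not reach that case.

The exact solution was later traced to an SO(2,1) symmetry [2]. It has been extended to the unitary gas [3] and to interactions that are modulated along with the trap [4], and its consequences for periodic driving have been developed in detail [5]. All this work relies on scale invariance. Departures from scale invariance have been studied perturbatively and numerically [6]. The Boltzmann equation has exact breathing solutions for any collision law [7], and the corresponding mode has been observed [8], but this is a property of the dilute kinetic limit.

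Rigorous results for driven traps include scattering theory for one particle in a decaying potential [9]. For such a particle, with a twice differentiable potential, Kawamoto proved the absence of singular continuous Floquet spectrum at resonance [10]. Growth estimates are also known for quadratic or smooth perturbations of the oscillator [11]. These results do not cover $N$ particles with strongly singular cores, which cannot be treated as small perturbations.

Here we remove the assumption of scale invariance. We prove the following for every $N$ and $d$, for either statistics, and at any interaction strength.

1. For any drive, the root-mean-square radius obeys the scaling law of Ref. [1] up to an additive error that does not depend on the state [Eqs. (14) and (16)].
2. In a static trap, the monopole strength away from twice the trap frequency obeys an explicit bound [Eq. (18)].
3. For resonant drives, periodic or random, the radius and energy follow the growing classical solution for all states outside a finite-dimensional space [Eqs. (21) and (22)].
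4. For periodic resonant drives we determine the spectral type of the Floquet operator and the limiting distribution of the radius.

To our knowledge these statements are new for this class of interactions. Two ingredients are old. One is the Lewis–Riesenfeld invariant [12], whose balance law is a version of the pseudoconformal identity [13]. The other is the convex-weight estimate of Morawetz, whose use for repulsive $N$-body forces goes back to Lavine [14]. The new step is to combine them using the *same real classical solution*. The total impulse of the collisions, which controls the change of the invariant, is then bounded by the square root of that invariant.

Section II defines the model. Section III derives the main estimate, and Sec. IV applies it to a static trap. Section V treats parametric resonance, including the sinusoidal drive of Ref. [1]. Section VI discusses the scope of the results.

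## II. ATOMS WITH A REPULSIVE CORE

Set $\hbar=m=1$ and let $f(t)=\omega^2(t)$ be bounded and piecewise continuous. It may be negative. We choose the unit of time so that $|f|\le1$.

The center of mass separates and is a driven oscillator for any interaction. The relative motion takes place on $X=\{x=(x_1,\dots,x_N):\sum_i x_i=0\}$, which has dimension $D=d(N-1)$. With $p=-i\nabla$ on $X$, hyperradius $r=|x|$ and $s_{ij}=|x_i-x_j|$,

$$H(t)=\tfrac12p^2+\tfrac12f(t)r^2+V,\qquad V=\sum_{i<j}v(s_{ij}).\tag{1}$$

The number of pairs is $N_p=N(N-1)/2$. All our constructions commute with permutations, so we need not specify the statistics.

**The interaction.** We take $v=w$ for $s>s_0$ and $v=+\infty$ inside an optional hard core $s\le s_0$. The function $w\ge0$ is smooth on $(0,\infty)$, and it and each of its derivatives are bounded on $[1,\infty)$. At the origin, either $w\to\infty$ or $w(|y|)$ is smooth on $\mathbb R^d$. Wells are allowed, since a constant may be added to $w$.

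We assume that there are constants $a,u,g\ge0$ and $\ell>0$ such that, for all $s>0$,

$$w'\le g,\qquad |2w+sw'|\le a\,\rho(s)\,(g-w')+u,\qquad \rho(s)=\frac{s}{\sqrt{s^2+\ell^2}}.\tag{2}$$

If $s_0>0$ we also require $a\ge\sqrt{s_0^2+\ell^2}$. The combination $2w+sw'$ measures the violation of scale invariance, and $g$ bounds the attractive force.

Condition (2) holds whenever $sw'$ is bounded at infinity and, near the origin, either $w$ is smooth or $w\le-Csw'$. Indeed, in the latter case $|2w+sw'|\le(2C+1)s|w'|$ near the origin, and everywhere else $2w+sw'$ is bounded. This covers the Lennard-Jones, repulsive Yukawa and Gaussian potentials, and hard spheres with or without tails. For $\xi/s^n$ with any $\xi>0$ and $n>0$, one may take

$$\ell=1,\qquad g=0,\qquad a=\sqrt2\,|n-2|/n,\qquad u=\xi|n-2|.\tag{3}$$

The model of Ref. [1] is the case $a=u=0$.

**The time evolution.** The Hilbert space is $\mathcal H=L^2(\{V<\infty\})$. The finite-energy states form the dense subspace

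$$Q=\{\phi\in H^1(X):\ r\phi\in L^2,\ V^{1/2}\phi\in L^2\},$$

whose elements vanish inside the hard cores. By a solution we mean a function $\psi(t)$, locally bounded in $Q$, that satisfies the Schrödinger equation in the sense of quadratic forms on $Q$.

If $\psi$ is square integrable in time with values in $Q$, and $\dot\psi$ with values in its dual, then $d\|\psi\|^2/dt=2\,\mathrm{Re}\langle\dot\psi,\psi\rangle$ [15]. Solutions therefore conserve the norm and are unique. We construct them by a regularization that will also justify the commutator calculations of Sec. III.

First soften the hard core. Put $h(s)=s^{-1}e^{-1/(s_0-s)}$ for $s<s_0$ and $h=0$ otherwise. Since $sh$ is nonincreasing, $|2h+sh'|\le-sh'\le-a\rho h'$. Hence $w_k=w+kh$ satisfies (2) with the same constants.

Next let $F$ be smooth and concave, with $F(z)=z$ for $z\le1$ and $F$ constant for $z\ge2$. On a compact time interval $J$, take any $C^1$ function $\eta(t)$ without zeros and set

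$$v_k(s,t)=\frac{k}{\eta^2}\,F\!\left(\frac{\eta^2w_k(s)}{k}\right),\qquad V_k=\sum_{i<j}v_k(s_{ij},t).\tag{4}$$

The function $V_k$ is smooth in $x$ and bounded, as are all its $x$-derivatives. Also $0\le V_k\le V$, and $V_k\to V$ almost everywhere. Concavity of $F$ gives $|\partial_tV_k|\le2|\dot\eta/\eta|V_k$.

With $\theta=F'(\eta^2w_k/k)\in[0,1]$ we have $v_k'=\theta w_k'$ and $\partial_t(\eta^2v_k)=2\eta\dot\eta\,\theta w_k$. Since $\theta(g-w_k')\le g-v_k'$, condition (2) gives

$$v_k'\le g,\qquad \big|\partial_t(\eta^2v_k)+\eta\dot\eta\,sv_k'\big|\le|\eta\dot\eta|\,\big[a\rho\,(g-v_k')+u\big].\tag{5}$$

The cutoff in (4) depends on time precisely so that (5) holds uniformly in $k$.

The quadratic part of (1) evolves $x$ and $p$ linearly. The Dyson series then shows that the evolution with $V_k$ preserves Schwartz functions. Given a normalized $\psi(t_0)\in Q$, choose normalized Schwartz data $\psi_k(t_0)$ within $1/k$ of it in the norm $\|p\phi\|+\|r\phi\|$. Since $V_k=O(k)$,

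$$\limsup_k\|V_k^{1/2}\psi_k(t_0)\|\le\|V^{1/2}\psi(t_0)\|.\tag{6}$$

The quantity $E_k=\langle\frac12p^2+\frac12r^2+V_k\rangle$ satisfies

$$|\dot E_k|=\big|(1-f)\,\mathrm{Re}\langle x\cdot p\rangle+\langle\partial_tV_k\rangle\big|\le CE_k,$$

with $C$ independent of $k$. Thus $\{\psi_k(t)\}$ is precompact in $L^2(X)$ at each time, and by Fatou's lemma its limit points lie in $Q$. For $\chi\in Q$, the functions $\langle\chi,\psi_k(t)\rangle$ are uniformly Lipschitz in $t$. A subsequence therefore converges in $L^2$ at every $t\in J$, to some $\psi(t)$.

Along this subsequence $p\psi_k$ and $x\psi_k$ converge weakly, and so does $V_k^{1/2}\psi_k$ on $\{V<\infty\}$. For $\chi\in Q$ we have $V_k^{1/2}\chi\to V^{1/2}\chi$ strongly. Hence $\psi(t)$ is a solution, and by uniqueness it does not depend on $\eta$.

Taking $\eta=1$ yields a unitary propagator $U(t,t_0)$ for all times, which maps $Q$ onto $Q$. Moreover, $R(t)=\|r\psi(t)\|$ is continuous. To see this, pass to the limit in $\big|d\|r\psi_k\|/dt\big|\le\|p\psi_k\|$, starting from either end of a time interval.

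## III. DYNAMICS OF A DRIVEN TRAP

Let $\eta$ be a nonzero real solution of

$$\ddot\eta+f(t)\eta=0,\tag{7}$$

and put $\nu_\eta=(\eta^2+\dot\eta^2)^{1/2}$. Define

$$\Pi_\eta=\eta p-\dot\eta x,\qquad K_{\eta,t}[\phi]=\tfrac12\|\Pi_\eta\phi\|^2+\eta^2\|V^{1/2}\phi\|^2.\tag{8}$$

For a normalized solution we write $K_\eta(t)=K_{\eta,t}[\psi(t)]$. Note that $K_{\eta,t}[\phi]^{1/2}$ obeys the triangle inequality in $\eta$.

We first work on a compact interval $J$ of length at most one, on which $\eta$ has no zero. We use the regularization (4) built from this same $\eta$. Until the limit is taken, $K$ and all expectation values refer to $V_k$ and $\psi_k$.

**Change of the invariant.** In the Heisenberg picture, (7) gives $\dot\Pi_\eta=-\eta\nabla V_k$. Therefore

$$\dot K=\big\langle\partial_t(\eta^2V_k)+\eta\dot\eta\;x\cdot\nabla V_k\big\rangle .$$

By (5),

$$|\dot K|\le|\eta\dot\eta|\,(aI+N_pu),\qquad I=\sum_{i<j}\big\langle\rho(s_{ij})\,[g-v_k'(s_{ij})]\big\rangle\ge0.\tag{9}$$

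The quantity $I$ is essentially the mean repulsive force. It has no useful bound at a given instant, but its time integral does.

**The impulse of the collisions.** Let $\varphi(y)=\sqrt{|y|^2+\ell^2}$ and $\Phi=\sum_{i<j}\varphi(x_i-x_j)$. The continuity and momentum equations give

$$\Big(\frac{d^2}{dt^2}+f\Big)\langle\Phi\rangle=\langle p\cdot\Phi''p\rangle-\tfrac14\langle\Delta^2\Phi\rangle+f\langle\Phi-x\cdot\nabla\Phi\rangle-\langle\nabla\Phi\cdot\nabla V_k\rangle,\tag{10}$$

where $\Phi''$ is the Hessian. We bound the four terms in turn.

The first is nonnegative because $\Phi$ is convex.

For the second, $\frac14\Delta^2\Phi=\sum_{i<j}(\Delta_y^2\varphi)(x_i-x_j)$, and

$$\Delta_y^2\varphi=-\frac{(d-1)(d-3)}{\varphi^3}-\frac{6(d-3)\ell^2}{\varphi^5}-\frac{15\ell^4}{\varphi^7}\le\frac{c_d}{\ell^3}.$$

Here $c_d=12$ for $d=1,2$ and $c_d=0$ for $d\ge3$.

For the third, $\varphi-y\cdot\nabla\varphi=\ell^2/\varphi$, so $0\le\Phi-x\cdot\nabla\Phi\le N_p\ell$.

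For the fourth, write $\nabla\Phi\cdot\nabla V_k=\sum_{i<j}v_k'(s_{ij})\sigma_{ij}$, where

$$\sigma_{ij}=2\rho(s_{ij})+\sum_{l\ne i,j}\frac{x_i-x_j}{s_{ij}}\cdot\big[\nabla\varphi(x_i-x_l)-\nabla\varphi(x_j-x_l)\big].$$

Each term of the sum lies in $[0,2]$, because $\varphi$ is convex and $|\nabla\varphi|\le1$. Hence $2\rho\le\sigma_{ij}\le2(N-1)$, and

$$-v_k'\sigma_{ij}\ge2\rho\,(g-v_k')-2(N-1)g.$$

Together these bounds give

$$\Big(\frac{d^2}{dt^2}+f\Big)\langle\Phi\rangle\ge2I-N_pb,\qquad b=2(N-1)g+\ell+c_d\ell^{-3}.\tag{11}$$

Now form the Wronskian of $\langle\Phi\rangle$ with the classical solution:

$$M=\eta\frac{d\langle\Phi\rangle}{dt}-\dot\eta\langle\Phi\rangle=\mathrm{Re}\langle\nabla\Phi\cdot\Pi_\eta\rangle-\dot\eta\langle\Phi-x\cdot\nabla\Phi\rangle .$$

Its derivative is $\eta$ times the left side of (11). Since $|\nabla\Phi|\le G:=\sqrt N(N-1)$, we also have

$$|M|\le G\sqrt{2K}+N_p\ell|\dot\eta|.$$

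Thus $M$ is controlled by $K$ itself, however large the energy may be.

Let $Y$ and $Y_0$ be the maximum and minimum of $\sqrt K$ on $J$, and let $\nu=\max_J\nu_\eta$. Since $\eta$ has a fixed sign on $J$, integrating (11) against $|\eta|$ gives

$$\int_J|\eta|\,I\,dt\le\sqrt2\,GY+N_p(\ell+b/2)\,\nu .$$

Inserting this into (9),

$$Y^2-Y_0^2\le\sqrt2\,aG\,\nu\,Y+N_p(u+a\ell+ab/2)\,\nu^2.\tag{12}$$

An inequality $Y^2-Y_0^2\le\alpha Y+\beta^2$ implies $Y-Y_0\le\alpha+\beta$. This is clear if $Y\le\beta$. Otherwise divide by $Y$ and use $Y(Y-Y_0)\le Y^2-Y_0^2$. Hence $Y-Y_0\le\Lambda\nu$, where

$$\Lambda=\sqrt2\,a\sqrt N(N-1)+\big[N_p(u+a\ell+ab/2)\big]^{1/2}.\tag{13}$$

**Removing the restrictions.** Take $t_0,t\in J$ and start the regularized evolution at $t_0$. Weak lower semicontinuity at time $t$, together with (6) at time $t_0$, gives

$$\sqrt{K_\eta(t)}\le\sqrt{K_\eta(t_0)}+\Lambda\nu$$

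for the true dynamics. Exchanging $t$ and $t_0$ gives the opposite bound.

Near a zero of $\eta$ we have $\sqrt{K_\eta(t)}=|\dot\eta|R(t)/\sqrt2+O(|\eta|)$. So $K_\eta$ is continuous there, and the bound extends to intervals that end at a zero.

By Sturm comparison, the zeros of $\eta$ are at least $\pi$ apart. Also $|\dot\nu_\eta|\le\nu_\eta$. A unit interval therefore splits into at most two such intervals, and on it $\sqrt{K_\eta}$ varies by at most $2e\Lambda\int\nu_\eta\,dt$. Summing over unit intervals proves our main result.

**Result 1.** *For every interaction in the class of Sec. II, every real solution $\eta$ of (7), every normalized finite-energy state and all $t_1\le t_2$,*

$$\Big|\sqrt{K_\eta(t_2)}-\sqrt{K_\eta(t_1)}\Big|\le6\Lambda\int_{t_1}^{t_2+1}\nu_\eta(t)\,dt.\tag{14}$$

For an unnormalized state the right side is multiplied by $\|\psi\|$. By the triangle inequality, (14) also holds for mixed states.

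To extract the radius, let $\eta_1$ and $\eta_2$ solve (7) with $(\eta,\dot\eta)=(1,0)$ and $(0,1)$ at $t=0$. The solution $\zeta_\tau(t)=\eta_1(\tau)\eta_2(t)-\eta_2(\tau)\eta_1(t)$ vanishes at $t=\tau$ with unit slope. Hence $2K_{\zeta_\tau}(\tau)=R(\tau)^2$, while $2K_{\zeta_\tau}(0)$ equals

$$R_0(\tau)^2:=\big\|[\eta_1(\tau)x+\eta_2(\tau)p]\,\psi(0)\big\|^2+2\eta_2(\tau)^2\langle V\rangle_{t=0}.\tag{15}$$

For $\tau\ge0$, Eq. (14) becomes

$$|R(\tau)-R_0(\tau)|\le9\Lambda\int_0^{\tau+1}\nu_{\zeta_\tau}(t)\,dt.\tag{16}$$

The solution with value 1 and slope 0 at $\tau$ gives the corresponding law for $\mathcal E(\tau)=\langle\frac12p^2+V\rangle$.

For $\xi/s^2$ we have $\Lambda=0$, so $R=R_0$. For a stationary state of a trap of frequency $\omega_0$ this reads $R(\tau)=|\eta_1-i\omega_0\eta_2|\,R(0)$, which is the scaling found in Ref. [1]. For $\xi/s^n$ with $n$ near 2, Eq. (3) gives $\Lambda=O(|n-2|^{1/2})$. In general the error in (16) is the same for all states, while $R_0$ is typically of order the square root of the initial energy.

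For hard spheres in $d\ge3$ we may let $\ell\to0$. The last term of (12) then disappears for an interval of any length, and only $\max_J|\dot\eta|$ enters the first term. In free expansion ($f=0$) we obtain, for all times,

$$|R(\tau)-R_0(\tau)|\le2s_0\sqrt N(N-1).$$

For $N=2$ this is just twice the shift $\sqrt2\,s_0$ in $r$ caused by one classical head-on collision.

## IV. BREATHING EXCITATIONS OF A STATIC TRAP

Let $f=1$. Then $H$ has eigenvalues $E_n$ and orthonormal eigenstates $|n\rangle$. The linear response to a weak modulation of the trap is governed by the matrix elements $(r^2)_{mn}$ at the frequencies $\omega_{mn}=E_m-E_n$.

Here $\zeta_\tau=\sin(t-\tau)$ and $\nu_{\zeta_\tau}=1$. So for $\tau\ge0$,

$$|R(\pm\tau)-R_0(\pm\tau)|\le\epsilon:=9\Lambda(1+\tau).$$

Both $R^2$ and $R_0^2$ are at most $2\langle H\rangle$. Equation (15) also gives

$$R_0(\tau)^2+R_0(-\tau)^2=2\cos2\tau\,\langle r^2\rangle+4\sin^2\tau\,\langle H\rangle.$$

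Consider the span of the eigenstates with energy at most $E$. On it, $R(\tau)^2+R(-\tau)^2-R_0(\tau)^2-R_0(-\tau)^2$ is a Hermitian form of norm at most $4\epsilon\sqrt{2E}$. Its off-diagonal entries are $2(\cos\omega_{mn}\tau-\cos2\tau)(r^2)_{mn}$. The length of a column cannot exceed the norm, so for $E_n\le E$,

$$\sum_{m\ne n,\ E_m\le E}(\cos\omega_{mn}\tau-\cos2\tau)^2\,|(r^2)_{mn}|^2\le8\epsilon^2E.\tag{17}$$

Fix $0<\delta\le1$ and average over $0\le\tau\le4/\delta$, where $\epsilon\le45\Lambda/\delta$. We use

$$(\cos\omega\tau-\cos2\tau)^2=1+\tfrac12\cos2\omega\tau+\tfrac12\cos4\tau-\cos(|\omega|-2)\tau-\cos(|\omega|+2)\tau$$

and $-\frac14\le z^{-1}\sin z\le|z|^{-1}$. If $\big||\omega|-2\big|\ge\delta$, the average is at least $1-\frac18-\frac18-\frac14-\frac18=\frac38$. This proves the following.

**Result 2.** *There is a numerical constant $C$ such that, for every eigenstate with $E_n\le E$ and every $0<\delta\le1$,*

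$$\sum_{\substack{m\ne n,\ E_m\le E\\ ||\omega_{mn}|-2|\ge\delta}}|(r^2)_{mn}|^2\le\frac{C\Lambda^2E}{\delta^2}.\tag{18}$$

The natural scale of the total strength is $E^2$, since $r^2\le2H$. On that scale the strength is negligible outside a line of width $O(\Lambda/\sqrt E)$ at twice the trap frequency. For $\Lambda=0$ we recover the exact breathing frequency of Ref. [1].

## V. EXAMPLE: PARAMETRIC RESONANCE

Suppose that (7) has solutions $\eta_-$ and $\eta_+$ with $\eta_-\dot\eta_+-\dot\eta_-\eta_+=1$. We label the associated $\nu$, $\Pi$ and $K$ by $\pm$, and put

$$S_-(t)=\int_t^\infty\nu_-,\qquad S_+(t)=\int_0^{t+1}\nu_+,\qquad \kappa=\liminf_{t\to\infty}S_-(t)S_+(t).$$

We call the drive *resonant* if $S_-$ and $\kappa$ are finite. This holds for a periodic drive inside any instability tongue, where $\nu_\pm$ is comparable to $e^{\pm\mu t}$ with Floquet exponent $\mu>0$ [16].

**The amplitude of the response.** Apply (14) to the *decaying* solution. The errors are now summable, so

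$$q[\psi]=\lim_{t\to\infty}K_-(t)$$

exists for every initial state $\psi\in Q$. It is a nonnegative quadratic form in $\psi$. For normalized states and $t\ge0$,

$$\big|\sqrt q-\sqrt{K_-(t)}\big|\le6\Lambda S_-(t),\qquad \sqrt{K_+(t)}\le\sqrt{K_+(0)}+6\Lambda S_+(t).\tag{19}$$

The solution $\eta_+(\tau)\eta_--\eta_-(\tau)\eta_+$ has value 0 and slope $-1$ at $\tau$. The triangle inequality therefore gives, for any $\phi\in Q$,

$$\Big|\tfrac1{\sqrt2}\|r\phi\|-|\eta_+(\tau)|\,K_{-,\tau}[\phi]^{1/2}\Big|\le|\eta_-(\tau)|\,K_{+,\tau}[\phi]^{1/2}.\tag{20}$$

The solution $\dot\eta_+(\tau)\eta_--\dot\eta_-(\tau)\eta_+$ has value 1 and slope 0. It gives the same inequality for $\sqrt{\mathcal E}$, with $\dot\eta_\pm(\tau)$ in place of $\eta_\pm(\tau)$. Combining these with (19),

$$\Big|\frac{R(\tau)}{\sqrt2}-|\eta_+(\tau)|\sqrt q\Big|\le\varepsilon(\tau),\qquad \Big|\sqrt{\mathcal E(\tau)}-|\dot\eta_+(\tau)|\sqrt q\Big|\le\varepsilon(\tau),\tag{21}$$

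where

$$\varepsilon=6\Lambda(\nu_+S_-+\nu_-S_+)+\nu_-\sqrt{K_+(0)}.$$

It remains to show that $q$ rarely vanishes. Let $\mathcal B=\{\psi\in Q:q[\psi]=0\}$, and let $L$ be a finite-dimensional subspace of $\mathcal B$.

The Wronskian condition gives $[\Pi_-^\alpha,\Pi_+^\beta]=i\delta_{\alpha\beta}$. For any $\lambda>0$, the operator $\frac12(\lambda^{-1}\Pi_-^2+\lambda\Pi_+^2)$ is therefore a $D$-dimensional oscillator. Its levels are $j_1+\dots+j_D+D/2$, with integers $j_i\ge0$.

Choose $\lambda=S_-(t)/S_+(t)$. By (19), the expectation of this oscillator in any normalized state of $U(t,0)L$ is at most

$$36\Lambda^2S_-S_++\frac{S_-}{S_+}\Big(\sqrt{K_+(0)}+6\Lambda S_+\Big)^2.$$

Along a suitable sequence of times this tends to $72\Lambda^2\kappa$, uniformly on the unit sphere of $L$. The min–max principle now gives

$$\dim\mathcal B\le\#\big\{j\in\mathbb N_0^D:\ j_1+\dots+j_D+D/2\le72\Lambda^2\kappa\big\}.\tag{22}$$

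**Result 3.** *For a resonant drive, every normalized finite-energy state obeys (21). The amplitude $q$ is positive outside a subspace whose dimension is bounded by (22). This subspace is trivial if $144\Lambda^2\kappa<D$. For a periodic resonant drive, $\varepsilon(\tau)$ is bounded for all $\tau\ge0$.*

The last criterion is met by $\xi/s^n$ with $n$ close enough to 2, and by sufficiently small hard spheres in $d\ge3$.

Random drives are included. Suppose that $f$ is stationary and ergodic, and that (7) has Lyapunov exponent $\mu>0$. Oseledets' theorem [17] provides almost surely two solutions with $\nu_\pm=e^{\pm\mu t+o(t)}$ as $|t|\to\infty$. Their directions are covariant under time shifts. The product $\int_t^\infty\nu_-\int_{-\infty}^{t+1}\nu_+$ is then a finite stationary process, so its lower limit is almost surely finite. Thus $\kappa<\infty$ and $\varepsilon=e^{o(\tau)}$. The heating exponent is exactly $2\mu$ for all states outside $\mathcal B$.

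**The Floquet spectrum.** Now let $f$ be resonant with period $T$, and put $U=U(T,0)$. Since $\eta_-(t+T)=\pm e^{-\mu T}\eta_-(t)$,

$$q[\psi]=\lim_{j\to\infty}e^{-2\mu jT}K_{-,0}[U^j\psi],\qquad q[U\psi]=e^{2\mu T}q[\psi].$$

By (19), the forms $q+\|\cdot\|^2$ and $K_{-,0}+\|\cdot\|^2$ define equivalent norms on $Q$. The form $K_{-,0}$ is closable, so $q$ is too. Its closure defines a self-adjoint operator $A\ge0$ with

$$U^\dagger AU=e^{2\mu T}A.\tag{23}$$

For $j\in\mathbb Z$, let $\mathcal H_j$ be the spectral subspace $e^{2\mu Tj}\le A<e^{2\mu T(j+1)}$. By (23), $U$ maps $\mathcal H_j$ onto $\mathcal H_{j+1}$. On $(\ker A)^\perp$ it is therefore a bilateral shift, with purely absolutely continuous spectrum.

We next show that $\ker A$ is finite-dimensional. Equation (19) provides a constant $C>0$ with two properties:

- If $\psi\in\ker A$ is normalized, then $\|\Pi_-(0)U^j\psi\|\le C$ for all $j$. Here we use the first inequality of (19), extended to the closure of $q$, and the invariance of $\ker A$.
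- If $\phi\in Q$, then $\limsup_j\|\Pi_+(0)U^j\phi\|\le C\|\phi\|$. Here we use the second inequality and $\Pi_+(jT)=\pm e^{\mu jT}\Pi_+(0)$.

Let $P_\pm$ be the projections in $L^2(X)$ onto $|\Pi_\pm(0)|\le4C$. The first property gives $\|(1-P_-)U^j\psi\|\le\frac14$. The second gives $\limsup_j\|(1-P_+)U^j\phi\|\le\frac14\|\phi\|$, which extends by density to all $\phi\in\mathcal H$. Hence

$$\liminf_j\|P_+P_-U^j\psi\|\ge\tfrac12$$

for every normalized $\psi\in\ker A$.

Because $\Pi_-$ and $\Pi_+$ are canonically conjugate, $P_+P_-$ is unitarily equivalent to a Fourier kernel restricted to two balls. It is therefore Hilbert–Schmidt. Summing over an orthonormal family gives $\dim\ker A\le4\|P_+P_-\|_{\rm HS}^2<\infty$. Being invariant and finite-dimensional, $\ker A$ is spanned by eigenstates of $U$.

**The distribution of the radius.** Fix a normalized $\psi\in Q$, and let $\tau\to\infty$ in such a way that $|\eta_+(\tau)|\to\infty$. Put

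$$B_\tau=U(\tau,0)^\dagger\,\frac{r^2}{2\eta_+(\tau)^2}\,U(\tau,0).$$

For $\lambda>0$ we use the variational formula

$$\langle\psi,(B_\tau+\lambda)^{-1}\psi\rangle=\sup_\phi\big\{2\,\mathrm{Re}\langle\psi,\phi\rangle-B_\tau[\phi]-\lambda\|\phi\|^2\big\}.$$

By (21), $B_\tau[\phi]\to q[\phi]$ for each $\phi\in Q$. Since $Q$ is a form core for $A$, the lower limit of the left side is at least $\langle\psi,(A+\lambda)^{-1}\psi\rangle$.

For the upper limit, the maximizer $\phi_\tau$ satisfies $U(\tau,0)\phi_\tau=\chi\,\psi(\tau)$, with $\chi=(\lambda+r^2/2\eta_+^2)^{-1}$. Both $\chi$ and $\eta_+\nabla\chi$ are bounded uniformly in $\tau$. Hence $K_{+,\tau}[\chi\psi(\tau)]^{1/2}=O(e^{\mu\tau})$, and (19) and (20) give

$$\big|B_\tau[\phi_\tau]^{1/2}-q[\phi_\tau]^{1/2}\big|=O\big(e^{-\mu\tau}+|\eta_+(\tau)|^{-1}\big).$$

Since $B_\tau[\phi_\tau]\le1/\lambda$, we may replace $B_\tau$ by $q$ at the maximizer with an error $o(1)$. The upper limit is therefore at most $\langle\psi,(A+\lambda)^{-1}\psi\rangle$. Convergence of these Stieltjes transforms implies convergence in distribution.

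**Result 4.** *In every instability tongue, the Floquet operator has finitely many eigenvalues, counted with multiplicity. The rest of its spectrum is purely absolutely continuous and covers the unit circle. A finite-energy state has $q=0$ only if it is a combination of Floquet eigenstates. As $\tau\to\infty$ with $|\eta_+(\tau)|\to\infty$, the probability distribution of $r/|\eta_+(\tau)|$ converges to that of $\sqrt{2A}$ in the initial state.*

**The sinusoidal drive.** For $f=\omega_0^2-\omega_1^2(1-\cos2\Omega t)$, the drive considered in Ref. [1], Eq. (7) is Mathieu's equation. Let $W=\mathcal E+R^2/2$. For every interaction in our class there are three cases.

- *Stable regions.* Here $\nu_{\zeta_\tau}$ is uniformly bounded. Equation (16) and its analog for $\mathcal E$ give $W=O(\tau^2)$.
- *Boundaries of the stable regions.* Here $\nu_{\zeta_\tau}(t)\le C(1+|t-\tau|)$, so $W=O(\tau^4)$.
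- *Instability tongues.* Here (21) gives $\sqrt W=\sqrt q\,\nu_+(\tau)+O(1)$.

Consequently $\tau^{-1}\ln W\to2\mu$ throughout the parameter plane, with $\mu=0$ outside the tongues. The only exceptions are the states in $\mathcal B$. The interaction enters the leading resonant response only through the number $q$. It affects neither the growth rate nor the shape of the oscillation.

## VI. CONCLUSION

The classical oscillator that solves the inverse-square model also controls the breathing response for general repulsive cores. This establishes, in quantitative form, the expectation of Ref. [1] for interactions with $n>2$. The error is governed by the single constant (13), which vanishes for the solvable model. In an instability tongue the error stays bounded while the signal grows exponentially.

The results concern the radius, the energy and the Floquet spectrum. We do not obtain the full wavefunction, since the hyperangular motion no longer decouples. The constant $\Lambda$ grows like $N^{3/2}$, so (16) and (18) are informative for few atoms, high energies or nearly scale-invariant forces. Results 3 and 4 hold at every fixed $N$. We have not shown that the polynomial bounds outside the tongues are optimal, or that $\mathcal B$ is trivial beyond the range given by (22).

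Attractive wells and tails of any finite depth are allowed, and enter through $g$ and $u$. Singular attraction is excluded, because the bound $w'\le g$ needed in (11) then fails. Anisotropic traps are also excluded, because no single classical solution removes the trap from (9) and (10).
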